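# A Short Proof of the de Rham Theorem on Mixed-Dimensional Geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a domain in $\mathbb R^n$ partitioned into manifolds of all dimensions, each carrying Sobolev differential forms. Exterior derivatives along the manifolds and jumps across them combine to give a cochain complex. Boon, Nordbotten and Vatne showed that for $n\le3$ this complex has the cohomology of the domain.

We give a simpler proof. A mixed-dimensional form is a current, and its derivative is, up to sign, the boundary of that current. The five lemma then reduces the theorem to Poincaré duality on one manifold at a time, so that no equations coupling different manifolds have to be solved. The isomorphism is given by integration. For simplicial partitions, we obtain the theorem in every dimension.

**Keywords:** mixed-dimensional geometry, de Rham cohomology, currents, traces.

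## 1 Introduction

Thin inclusions in a material, such as fractures in rock, are often modeled as lower-dimensional manifolds that exchange flux with their surroundings [12]. Boon, Nordbotten and Vatne [2] organized such models in a mixed-dimensional de Rham complex $(H\mathfrak L^\bullet,\mathfrak d)$. Their central result [2, Theorem 3.3] is that, for $n\le3$, its cohomology spaces have the same dimensions as those of the usual complex $(H\Lambda^\bullet(Y),\mathrm d)$ on the undivided domain $Y$. Later work on preconditioning [6] and on model approximation [9] relies on this theorem and refers to [2] for the proof. We know of no other proof.

The argument in [2] removes the lower-dimensional components of a closed form by successive corrections. It has a separate lemma for each of the degrees $n$, $n-1$ and $n-2$. The corrections are extensions with prescribed jumps, and they require linear systems to be solved around the intersection points and lines. De Rham's theorem is then applied to what remains.

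We instead integrate a mixed-dimensional form against smooth forms on $\mathbb R^n$. By Stokes' theorem this is a cochain map. If the manifolds are added in order of dimension, the jumps disappear from the successive quotients, so it suffices to study the map on a single manifold. There one has to show that a form with square integrable traces has a potential with square integrable traces. An ordinary $H^1$ potential works in all cases but one, in which a gradient must be subtracted.

Several of these ideas have precedents. The use of currents goes back to de Rham, and the induction is the standard one of cellular homology. Closest to our argument is that of Melrose [13], who compares currents with simplicial chains one skeleton at a time. Licht [11] computes the homology of piecewise polynomial distributional forms by a double complex. Neither deals with the Sobolev trace conditions of [2]. Our $H^1$ potentials are those of Costabel and McIntosh [7]. Subtracting a gradient to control edge components is a familiar device in the analysis of edge elements, see e.g. [10].

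The paper provides the following:

1. A proof of the cohomology theorem that uses only the definitions of [2], gives an explicit isomorphism, and allows manifolds on the outer boundary (Theorem 3.6).
2. The Hodge decomposition and the Poincaré–Friedrichs inequality as consequences, with no need for a mixed-dimensional compact embedding (Corollary 4.1).
3. For simplicial partitions, the extension to all $n$ that was anticipated in [2] (Appendix A).

The proof of the cohomology theorem is complete at the end of Section 3.

## 2 Background and notation

We first recall the geometry of [2], and then state the classical results that we use.

### 2.1 Geometric setting

Let $Y\subset\mathbb R^n$ be a bounded domain. Its boundary is the disjoint union of a closed part $\partial_DY$ and a remainder $\partial_NY$. The set $Y_N=Y\cup\partial_NY$ is partitioned into connected, oriented, smooth submanifolds $\Omega_1,\dots,\Omega_M$, numbered so that their dimensions satisfy $d_1\le\dots\le d_M$. A *conforming forest* for the partition provides the following data.

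- Each $\Omega_i$ has a bounded reference domain $X_i\subset\mathbb R^{d_i}$ and a coordinate map $\phi_{0,i}$ from $\overline X_i$ onto $\overline\Omega_i$, which restricts to a diffeomorphism $X_i\to\Omega_i$. We set $D_i=\phi_{0,i}^{-1}(\partial_DY)$.
- The set $\partial X_i\setminus D_i$ is a finite disjoint union of *faces*, called the descendants of $i$ in [2]. Each face $F$ is a copy of a lower-dimensional reference domain $X_{s_F}$. That is, there is an injective coordinate map $\phi_{i,F}:\overline X_{s_F}\to\partial X_i$, restricting to a diffeomorphism $X_{s_F}\to F$, with $\phi_{0,i}\circ\phi_{i,F}=\phi_{0,s_F}$.
- The faces of a face of $X_i$ are faces of $X_i$, and their coordinate maps compose accordingly.

The forest is *open* if $\partial_DY=\partial Y$. Forms on $\Omega_i$ and on faces are identified with their pull-backs to the reference domains, where all norms are taken. Throughout, $Y$ and the $X_i$ are Lipschitz domains, the maps $\phi_{i,F}$ are bi-Lipschitz, and the maps $\phi_{0,i}$ are Lipschitz.

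**Remark 2.1.** These conventions spell out the regularity implicit in [2], where trace and extension theorems for Lipschitz domains are applied, and Sobolev spaces on $F$ and on $X_{s_F}$ are identified. The map $\phi_{0,i}$ need not be injective on the boundary, so slits are allowed. No regularity is required of the closed sets $D_i$. Closedness of $\partial_DY$ cannot simply be dropped: if $\partial_NY$ is one closed side of a square, then $\mathfrak d^2\ne0$.

A face $F$ of codimension one is a *facet*. We set $\varepsilon_F=1$ if its boundary orientation agrees with that of $\Omega_{s_F}$, and $\varepsilon_F=-1$ otherwise. Since $\partial X_i\setminus D_i$ is an oriented topological manifold without boundary, every face is reached by repeatedly passing to a facet. Moreover, a face of codimension two borders exactly two facets, which induce opposite orientations on it.

Finally, we set
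$$
U_0=\mathbb R^n\setminus\partial_DY,\qquad U_i=U_{i-1}\setminus\Omega_i .
$$
The set $\overline\Omega_i\setminus\Omega_i$ is covered by $\partial_DY$ and manifolds of lower dimension. Hence every $U_i$ is open, and $\Omega_i$ is a relatively closed submanifold of $U_{i-1}$.

### 2.2 Fixed-dimensional exterior calculus

We write $\mathcal D^p$ for smooth, compactly supported $p$-forms and $H^1\Lambda^p$ for forms with coefficients in $H^1$. The space $H\Lambda^p$ consists of the forms $a\in L^2\Lambda^p$ with $\mathrm da\in L^2\Lambda^{p+1}$. Forms whose degree is negative or exceeds the dimension are zero. Cohomology is denoted by $\mathcal H^p$, real cohomology with compact supports by $\mathcal H^p_c$, and the algebraic dual by a prime.

**Traces.** A *test form* on a reference domain $X$ is a smooth form on $\overline X$, or the pull-back of a smooth form by a coordinate map, possibly multiplied by a smooth cutoff. Test forms and their exterior derivatives are bounded, and their traces on faces are the smooth forms obtained by pull-back.

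The trace of $a\in H\Lambda^p(X)$ on a facet $F$ is the distributional form $a_F$ determined by
$$
\int_X\mathrm d(\psi\wedge a)=\varepsilon_F\int_F\psi\wedge a_F \tag{2.1}
$$
for test forms $\psi$ whose support meets $\partial X$ only in $F$; see [14]. It commutes with $\mathrm d$. For $a\in H^1\Lambda^p$, it is the tangential part of the usual trace.

We also use the following facts about scalar functions [8, Chapter 1].

- The trace maps $H^1(X)$ onto $H^{1/2}(\partial X)$. The latter space lies in $L^4(\partial X)$ if $\dim X=3$.
- If $\dim X=2$, then $H^1(X)\subset L^4(X)$ and $W^{1,4}(X)\subset C^{1/2}(\overline X)$.
- Let $e$ be an arc of a Lipschitz curve, and let $\rho$ be the distance to its end points. If $h\in H^{1/2}(e)$ and $\int_eh^2/\rho<\infty$, then the extension of $h$ by zero is in $H^{1/2}$ of the curve.

**Regular potentials.** Let $X\subset\mathbb R^m$ be a bounded Lipschitz domain. By [7, Theorem 1.1], there is a finite-dimensional space $R^p\subset C^\infty\Lambda^p(\overline X)$ that represents the cohomology of $C^\infty\Lambda^\bullet(\overline X)$ and satisfies
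$$
\{a\in L^2\Lambda^p(X):\mathrm da=0\}=\mathrm dH^1\Lambda^{p-1}(X)\oplus R^p. \tag{2.2}
$$
The homotopy formula for the flow of a smooth inward-pointing vector field shows that $R^p$ also represents the de Rham cohomology of the open set $X$.

A closed form $a\in L^2\Lambda^p(X)$ defines a functional
$$
\pi(a)\in\mathcal H_c^{m-p}(X)',\qquad \pi(a)[\psi]=\int_X\psi\wedge a .
$$
The map $\pi$ vanishes on $\mathrm dH\Lambda^{p-1}$. By Poincaré duality [3, §5], it maps $R^p$ bijectively onto $\mathcal H_c^{m-p}(X)'$. Thus (2.2) gives
$$
\ker\pi=\mathrm dH^1\Lambda^{p-1}=\mathrm dH\Lambda^{p-1},\qquad \mathcal H^p(H\Lambda^\bullet(X))\cong\mathcal H^{m-p}_c(X)'. \tag{2.3}
$$
In particular, every form in $H\Lambda^p$ differs from a form in $H^1\Lambda^p$ by a closed form. By (2.2) again,
$$
H\Lambda^p(X)=H^1\Lambda^p(X)+\mathrm dH^1\Lambda^{p-1}(X). \tag{2.4}
$$

**De Rham's theorem with compact supports.** If $S$ is a relatively closed subset of an open set $U\subset\mathbb R^n$, then
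$$
\mathcal H^q\big(\mathcal D^\bullet(U)/\mathcal D^\bullet(U\setminus S)\big)\cong\mathcal H_c^q(S). \tag{2.5}
$$
If $S$ is a smooth submanifold, the isomorphism is induced by pull-back to $\mathcal D^\bullet(S)$. Indeed, the quotient consists of the compactly supported sections of the de Rham sheaves of $U$ restricted to $S$. These sheaves are a fine resolution of the constants on $S$, as are the de Rham sheaves of $S$ itself when it is a manifold [4, Chapters II and III].

## 3 Differential forms

In this section we define the complex, map it to currents, and show that this map is an isomorphism in cohomology.

### 3.1 Mixed-dimensional $k$-forms

We take as our definition the description of the spaces by traces, which is the one used in the proof in [2].

**Definition 3.1.** For a reference domain $X$, define recursively in the dimension
$$
V^p(X)=\{a\in H\Lambda^p(X): a_F\in V^p(F)\text{ for every facet }F\text{ of }X\}.
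$$
With $k_i=k-n+d_i$, the space of mixed-dimensional $k$-forms is
$$
H\mathfrak L^k=\prod_{i=1}^MV^{k_i}(X_i).
$$
The derivative of $\mathfrak a=(a_i)\in H\mathfrak L^k$ is the element of $H\mathfrak L^{k+1}$ given by
$$
(\mathfrak{da})_i=\mathrm da_i+(-1)^{n-k}\sum_{l}\ \sum_{\substack{F\text{ facet of }X_l\\ s_F=i}}\varepsilon_F\,(a_l)_F . \tag{3.1}
$$

The space $V^p(X_i)$ is written $H\Lambda^p(\Omega_i,\operatorname{Tr})$ in [2]. Our traces are pull-backs, so the orientations enter only through the signs in the jump term of (3.1).

### 3.2 Stokes' theorem

We first check that integration by parts produces no terms on faces of higher codimension.

**Lemma 3.2.** *Let $X=X_i$ and $a\in H\Lambda^p(X)$, and suppose that $a_F\in H\Lambda^p(F)$ for every facet $F$.*

*(a) For every test form $\psi$ of degree $d_i-p-1$ that vanishes near $D_i$,*
$$
\int_X\mathrm d(\psi\wedge a)=\sum_{F\text{ facet}}\varepsilon_F\int_F\psi\wedge a_F .
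$$

*(b) If the facets $F$ and $G$ share a face $e$ of codimension two, then $(a_F)_e=(a_G)_e$.*

*Proof.* (a) Let $Z$ be the union of the closures of the faces of codimension at least two. Its $r$-neighborhood $Z_r$ has volume $O(r^2)$. Choose smooth functions $0\le\chi_r\le1$ that vanish near $Z$, equal one outside $Z_r$, and satisfy $|\mathrm d\chi_r|\le C/r$. By (2.1) and a partition of unity, the formula holds for $\chi_r\psi$. Since $\|\mathrm d\chi_r\|_{L^2}$ is bounded,
$$
\Big|\int_X\mathrm d\chi_r\wedge\psi\wedge a\Big|\le C\|a\|_{L^2(X\cap Z_r)}\to0\qquad\text{as }r\to0 .
$$
The other terms converge by dominated convergence.

(b) Let $\psi$ be a smooth form of degree $d_i-p-2$, supported near a point of $e$. Apply (a) to the closed form $\mathrm d(\psi\wedge a)$, with a test function equal to one on the support of $\psi$. This gives
$$
\varepsilon_F\int_F\mathrm d(\psi\wedge a_F)+\varepsilon_G\int_G\mathrm d(\psi\wedge a_G)=0 .
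$$
The two facets induce opposite orientations on $e$, so the claim follows from (2.1). ∎

**Remark 3.3.** For $n\le3$, part (b) shows that $a\in V^p(X)$ has a single trace on each face, however that face is reached. For a vertex of a three-dimensional domain, apply (b) repeatedly along the cycle of edges and facets around it. These traces are the components that [2] lists at the descendants in the forest.

To $\mathfrak a\in H\mathfrak L^k$ we associate the current
$$
(\Phi\mathfrak a)(\psi)=\sum_{i=1}^M\int_{\Omega_i}\psi\wedge a_i,\qquad\psi\in\mathcal D^{n-k}(U_0).
$$

**Theorem 3.4 (Stokes).** *For $\mathfrak a\in H\mathfrak L^k$ and $\psi\in\mathcal D^{n-k-1}(U_0)$,*
$$
(\Phi\mathfrak{da})(\psi)=(-1)^{n-k}(\Phi\mathfrak a)(\mathrm d\psi).
$$

*Proof.* Lemma 3.2(a) and the product rule give
$$
(-1)^{n-k}\int_{\Omega_i}\mathrm d\psi\wedge a_i=\int_{\Omega_i}\psi\wedge\mathrm da_i+(-1)^{n-k}\sum_{F\text{ facet of }X_i}\varepsilon_F\int_{\Omega_{s_F}}\psi\wedge(a_i)_F .
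$$
Sum over $i$ and compare with (3.1). ∎

The map $\Phi$ is injective: if $i$ is the largest index with $a_i\neq0$, then $\Phi\mathfrak a$ is nonzero on $\mathcal D^{n-k}(U_{i-1})$. Theorem 3.4 therefore also shows that $\mathfrak d^2=0$.

### 3.3 Poincaré duality on one manifold

The next lemma says that the trace conditions do not change the cohomology of a reference domain. It is the only step of the proof that restricts the dimension.

**Lemma 3.5.** *Let $X$ be a reference domain of dimension $m\le3$. Then $\pi$ induces an isomorphism $\mathcal H^p(V^\bullet(X))\to\mathcal H^{m-p}_c(X)'$ for every $p$.*

*Proof.* The map is onto because $R^p\subset V^p(X)$. For $p=0$ it is clearly injective. Let $p\ge1$, and let $a\in V^p(X)$ be closed with $\pi(a)=0$. We must find a potential for $a$ in $V^{p-1}(X)$.

By (2.3), $a=\mathrm db$ with $b\in H^1\Lambda^{p-1}(X)$. On each facet, $b_F$ and $\mathrm db_F=a_F$ are square integrable, so $b_F\in H\Lambda^{p-1}(F)$. If $p=m$, there are no further traces, and $b\in V^{p-1}(X)$. If $p=1$, then $b_F$ is again an $H^1$ function, and repeating the argument gives $b\in V^0(X)$.

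Only the case $m=3$, $p=2$ remains. Here we subtract a gradient from $b$ to make its traces on the edges (the one-dimensional faces) square integrable.

On each facet, use (2.4) to write
$$
b_F=z_F+\mathrm dq_F,\qquad z_F\in H^1\Lambda^1(F),\quad q_F\in H^1(F).
$$
Both $b_F$ and $z_F$ are in $L^4$, so $q_F\in W^{1,4}(F)\subset C^{1/2}(\overline F)$. After subtracting a polynomial from $q_F$ and adding its derivative to $z_F$, we may assume that $q_F$ vanishes at the end points of all edges of $F$.

For each edge $e$, choose an adjacent facet $F(e)$, and let $h_e\in H^{1/2}(e)$ be the trace of $q_{F(e)}$. The Hölder bound gives $h_e^2\le C\rho$, so $h_e$ can be extended by zero in $H^{1/2}$. Hence each facet $F$ carries a function $Q_F\in H^1(F)$ whose trace is $h_e$ on every edge $e$ of $F$, and zero on the rest of $\partial F$.

Define $Q$ on $\partial X$ to be $Q_F$ on each facet and zero elsewhere. When we integrate by parts on the facets, the boundary terms cancel in pairs on the edges and vanish elsewhere. Thus $Q\in H^1(\partial X)$, and it extends to a function $Q\in H^1(X)$.

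Now set $c=b-\mathrm dQ$. Then $\mathrm dc=a$, and
$$
c_F=z_F+\mathrm d(q_F-Q_F)\in H\Lambda^1(F).
$$
For $F=F(e)$, the function $q_F-Q_F$ has zero trace on $e$, so $(c_F)_e=(z_F)_e\in L^2\Lambda^1(e)$. By Lemma 3.2(b), the trace from the other facet at $e$ is the same. Hence $c\in V^1(X)$. ∎

### 3.4 Cohomology

**Theorem 3.6.** *Let $n\le3$. For every conforming forest and every $k$, the map $\Phi$ induces an isomorphism*
$$
\mathcal H^k(H\mathfrak L^\bullet,\mathfrak d)\cong\mathcal H_c^{n-k}(Y_N)'. \tag{3.2}
$$
*In particular, for an open forest,*
$$
\mathcal H^k(H\mathfrak L^\bullet,\mathfrak d)\cong\mathcal H^k(H\Lambda^\bullet(Y),\mathrm d). \tag{3.3}
$$

*Proof.* For $0\le i\le M$, set
$$
A_i^k=\{\mathfrak a\in H\mathfrak L^k:a_l=0\text{ for }l>i\},\qquad C_i^k=\big(\mathcal D^{n-k}(U_0)/\mathcal D^{n-k}(U_i)\big)'.
$$
Each $A_i$ is a subcomplex, because the jump term passes from higher to lower dimension. Give $C_i^k$ the differential $T\mapsto(-1)^{n-k}T\circ\mathrm d$. By Theorem 3.4, $\Phi:A_i\to C_i$ is a cochain map. We obtain a commutative diagram of complexes with exact rows, which in degree $k$ reads
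$$
\begin{array}{ccccccccc}
0&\to&A^k_{i-1}&\to&A^k_i&\to&V^{k_i}(X_i)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&C^k_{i-1}&\to&C^k_i&\to&\big(\mathcal D^{n-k}(U_{i-1})/\mathcal D^{n-k}(U_i)\big)'&\to&0 .
\end{array}
$$

The differential on the upper right is just $\mathrm d$. By (2.5), the cohomology on the lower right is $\mathcal H_c^{n-k}(\Omega_i)'$. The right vertical arrow sends $a_i$ to the functional $\psi\mapsto\int_{\Omega_i}\psi\wedge a_i$. Since $n-k=d_i-k_i$, it induces the isomorphism of Lemma 3.5.

Starting from $A_0=C_0=0$, the long exact sequences and the five lemma now show that $\Phi:A_i\to C_i$ is an isomorphism in cohomology for every $i$. We have $A_M=H\mathfrak L^\bullet$ and $U_M=U_0\setminus Y_N$, so (2.5) gives (3.2). If the forest is open, then $Y_N=Y$, and (3.3) follows from (2.3) with $X=Y$. ∎

**Remark 3.7.** Equation (3.3) gives [2, Theorem 3.3]. That statement does not mention open forests, but it must be read this way if $H\Lambda^\bullet(Y)$ carries no boundary condition. For example, let $Y=(0,1)$ with both end points in $\partial_NY$. Then $\mathfrak du=(\mathrm du,u(0),-u(1))$, so nonzero constants are not closed. When $\partial_NY\ne\emptyset$, the correct statement is (3.2). By Lefschetz duality, the dimensions are then the relative Betti numbers of $(Y_N,\partial_NY)$.

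## 4 Application: The Hodge Laplacian

Let $n\le3$. Following [2], let $L^2\mathfrak L^k$ be the product of the spaces $L^2\Lambda^{k_i}$ over all $X_i$ and all their faces. We embed $H\mathfrak L^k$ in it by listing each $a_i$ together with its traces.

**Corollary 4.1.** *The operator $\mathfrak d$ is closed and densely defined in $L^2\mathfrak L^k$, and its range is closed. Let $\mathfrak d^*$ be its Hilbert space adjoint, and set $\mathfrak H^k=\ker\mathfrak d\cap\ker\mathfrak d^*$. Then there is an orthogonal decomposition*
$$
L^2\mathfrak L^k=\operatorname{ran}\mathfrak d\oplus\operatorname{ran}\mathfrak d^*\oplus\mathfrak H^k,\qquad\mathfrak H^k\cong\mathcal H_c^{n-k}(Y_N)'.
$$
*For $\mathfrak a\in H\mathfrak L^k\cap\operatorname{dom}\mathfrak d^*$ orthogonal to $\mathfrak H^k$,*
$$
\|\mathfrak a\|\le C\big(\|\mathfrak{da}\|+\|\mathfrak d^*\mathfrak a\|\big).
$$

*Proof.* Each component of the jump term is a signed sum of components of $\mathfrak a$. The graph norm of $\mathfrak d$ is therefore equivalent to the sum of the $H\Lambda$ norms of all components. The relations (2.1) pass to limits in this norm, so $\mathfrak d$ is closed.

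For density, take a smooth, compactly supported form on one face of $X_i$, or on $X_i$ itself. Extend it smoothly to $\mathbb R^{d_i}$, and multiply by cutoffs with values in $[0,1]$ that equal one on its support and shrink to that support. The chosen component is unchanged, and all others tend to zero in $L^2$ by dominated convergence.

By Theorem 3.6, the range of $\mathfrak d$ has finite codimension in the kernel of the next differential. A bounded operator between Hilbert spaces whose range has finite codimension has closed range. The decomposition and the inequality hold in every Hilbert complex with closed ranges [5], [1, Section 3]. ∎

By the Lax–Milgram lemma, the energy $\frac12\|\mathfrak{da}\|^2+\frac12\|\mathfrak d^*\mathfrak a\|^2-(\mathfrak f,\mathfrak a)$ thus has a unique minimizer orthogonal to $\mathfrak H^k$, which depends continuously on $\mathfrak f\in L^2\mathfrak L^k$.

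## 5 Conclusions

The cohomology theorem follows from Stokes' theorem, Poincaré duality on each reference domain, and the five lemma. The arrangement of the manifolds around their intersections never has to be examined. The reduction to Lemma 3.5 is valid for every $n$, and Appendix A uses this to treat simplicial partitions. We have not revisited the compact embeddings of [2], or the variant of the complex with vanishing traces on $\partial_DY$.

## Appendix A: Simplicial partitions in every dimension

This appendix is not needed for Theorem 3.6. It adapts the textbook proof of the Poincaré lemma, one coordinate at a time [3, §4], with an averaged base point as in [7].

**Theorem A.1.** *Let $\overline Y\subset\mathbb R^n$ be triangulated with $\partial_DY$ as a subcomplex. Let the $\Omega_i$ be the open simplices outside $\partial_DY$, with affine coordinate maps. Then the conclusions of Theorem 3.6 hold for every $n$.*

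*Proof.* We must prove Lemma 3.5 for a simplex $X=X_i$ of any dimension $m$. By Section 2.2, it suffices to show that the inclusion $C^\infty\Lambda^\bullet(\overline X)\subset V^\bullet(X)$ is an isomorphism in cohomology. Both complexes are stable under multiplication by smooth functions, and so consist of the global sections of fine sheaves on $\overline X$. The first complex of sheaves resolves the constants. It remains to show that the second does too [4, Chapter II].

Every point of $\overline X$ has arbitrarily small neighborhoods that are affinely equivalent to a box $B=[0,1)^r\times(-1,1)^{m-r}$, with the faces of $X$ corresponding to coordinate faces. Define $V^\bullet(B)$ using the faces outside $D_i$. Fix a coordinate $t$, and a function $\theta\in C_c^\infty(0,1)$ with integral one. Write $a=\alpha+\mathrm dt\wedge\beta$, where $\alpha$ and $\beta$ do not contain $\mathrm dt$, and set
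$$
Pa=\int\theta(s)\alpha(s)\,ds,\qquad (Ka)(t)=\int\theta(s)\int_s^t\beta(\tau)\,d\tau\,ds .
$$
These operators are bounded in $L^2$ and continuous on distributions, and differentiation gives
$$
a=Pa+\mathrm dKa+K\mathrm da. \tag{A.1}
$$
Thus $K$ is bounded on $H\Lambda^\bullet$. By density of smooth forms, it commutes with traces on facets parallel to the $t$-axis.

We claim that $K$ preserves $V^\bullet(B)$. For $a\in V^p(B)$, we check the iterated traces of $Ka$ by induction on the codimension. By Lemma 3.2(b) and the induction hypothesis, the coordinates that define a face can be set to zero in any order.

On a face $G$ parallel to the $t$-axis, the trace is $Ka_G$, which lies in $H\Lambda^{p-1}(G)$. Any other face has the form $E\times\{0\}$. It is a facet of $G=E\times(0,1)$, and $G$ lies outside $D_i$ because $D_i$ is a subcomplex. The forms $Ka_G$, $K\mathrm da_G$ and $Pa_G$ are $H^1$ functions of $t$ with values in $L^2(E)$, so they have square integrable traces at $t=0$. So does $a_G$, by assumption. By (A.1), the trace of $Ka_G$ lies in $H\Lambda^{p-1}(E)$. This proves the claim.

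By (A.1), a closed form $a\in V^p(B)$ is therefore cohomologous in $V^\bullet(B)$ to $Pa$, which involves neither $t$ nor $\mathrm dt$. Repeating this for every coordinate leaves a constant if $p=0$, and zero if $p>0$. ∎
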